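\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Slowdown of Gap Solitons in Apodized Bragg Gratings of Minimum Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long an apodized section of a nonlinear Bragg grating must be to turn a gap soliton into a slower soliton with the same energy. The results are proved for the full coupled-mode equations, for any pair of velocities $0<c_f<c_0<1$, when the soliton's mass parameter $\theta$ is small, so that its size is $\sim1/\theta$. For a monotone step of the reflectivity, the minimum length is of order $\theta^{-2}$. After a much shorter step, the overlap of the pulse with the slow soliton obeys an explicit bound smaller than one. Thus the previously proposed condition, that the step be broader than the soliton, is not sufficient for adiabatic slowdown. For general profiles it is not necessary either. We construct a static superstructure of length $\sim\ln(1/\theta)$, \emph{much shorter than the soliton itself}, which performs the slowdown with an arbitrarily small error. The logarithmic order cannot be improved by any profile of bounded reflectivity. The same design launches a slow gap soliton from a bare fiber.
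\end{abstract}

\maketitle

\section{Introduction}

In a fiber Bragg grating (BG), the Kerr effect can offset the strong dispersion near the bandgap and give rise to \textit{gap solitons} \cite{Sterke}. These pulses are known in an exact form for every velocity below that of light in the fiber \cite{Aceves}. They have been observed at a half of that velocity \cite{Eggleton}, and later at $16\%$ of it \cite{Mok}. Slow solitons are of interest for optical buffering, and also because two of them can merge into a standing pulse \cite{collision}.

A natural way to retard a soliton is \textit{apodization}, i.e., variation of the local reflectivity $\kappa$ along the fiber. Mak, Malomed and Chu \cite{MMC} described this process by an adiabatic equation of motion (for an earlier effective-particle treatment, see Ref.~\cite{Broderick}). They proposed that it applies when $\kappa$ varies on a scale much larger than the soliton's size, and found numerically that narrow steps split the soliton. Weak pulses in smooth nonuniform gratings have been described by nonlinear Schr\"odinger (NLS) equations with variable coefficients, where the relevant scale is the dispersion length \cite{Lenz}. Later designs added chirp and defects \cite{Fu}. For the launch of a slow pulse from a bare fiber, Rosenthal and Horowitz reached an efficiency of about $68\%$ \cite{Rosenthal}, which Adriazola and Goodman raised to $82.6\%$ by numerical optimal control \cite{Adriazola}. These works rely on formal approximations or simulations, and they do not determine the minimum length of the structure.

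The objective of this work is to find that length for solitons with a small mass parameter $\theta$. It is of order $\theta^{-2}$ for monotone steps, but only of order $\ln(1/\theta)$ if arbitrary bounded profiles are allowed. The soliton's size, $1/\theta$, is the threshold in neither case. The reason is that a slower soliton of the same energy has a narrower spectrum. A static structure can narrow the spectrum without loss only through the nonlinearity. In a monotone step this takes a time $\sim\theta^{-2}$, while a chain of cavities concentrates the field and does it in a time $\sim1/\theta$.

Several ingredients of the construction are known. These are the tight-binding description of superstructures and coupled resonators \cite{tight}, solitons and enhanced nonlinearity in such chains \cite{chain}, and the matching of the end resonators \cite{Sumetsky}. We also use the lens transformation and the associated chirped solitons \cite{lens}, which have been applied to smooth BGs \cite{Li}. The residual method for error estimates follows Ref.~\cite{KSM}, and the idea that a brief interaction of a soliton with an obstacle is linear was used in Ref.~\cite{HMZ}. To our knowledge, the conversion in a logarithmic length and the lower bounds valid for all profiles are new.

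The paper proceeds as follows. Section 2 presents the model and states the results. Section 3 develops the envelope approximation and an estimate of its error. Section 4 treats the apodization step and derives the lower bounds. The short superstructure is constructed in section 5, and section 6 is the conclusion.

\section{The model}

The forward and backward waves obey the standard equations \cite{Sterke,MMC}
\begin{equation}
\begin{split}
iu_t+iu_x+\kappa(x)v+(|u|^2/2+|v|^2)u&=0,\\
iv_t-iv_x+\kappa(x)u+(|v|^2/2+|u|^2)v&=0,
\end{split}\label{pde}
\end{equation}
which conserve the energy $E=\int(|u|^2+|v|^2)dx$. By rescaling, we set the carrier frequency of weak solitons equal to $1$. A soliton with velocity $c$ then belongs to the uniform grating with $\kappa=\sqrt{1-c^2}$, and reads \cite{Aceves}
\begin{gather}
\binom{u}{v}=\sqrt{\frac{2(1-c^2)}{3-c^2}}\binom{\sqrt{1+c}\,W}{-\sqrt{1-c}\,W^*}e^{i\Phi-i(t-cx)\cos\theta},\label{sol}\\
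W=\sin\theta\,\sech\Big[(x-\xi)\sin\theta-\frac{i\theta}{2}\Big],\quad
\Phi=\frac{4c}{3-c^2}\arctan\Big\{\tanh[(x-\xi)\sin\theta]\tan\frac\theta2\Big\},\nonumber
\end{gather}
with $\dot\xi=c$. Its energy is $E=8c\theta/g(c)$, where
\begin{equation}
g(c)=\frac{c(3-c^2)}{1-c^2}
\end{equation}
is an increasing function.

We fix velocities $0<c_f<c_0<1$ and a largest available reflectivity $K>1$, and set
\[
\kappa_-=\sqrt{1-c_0^2},\qquad\kappa_+=\sqrt{1-c_f^2}.
\]
This is the step that the adiabatic theory prescribes. Indeed, up to relative corrections $O(\theta^2)$, the equation of motion of Ref.~\cite{MMC} conserves $\kappa/\sqrt{1-c^2}$.

A \textit{profile of length} $L$ is a function $0\le\kappa(x)\le K$ equal to $\kappa_-$ at $x<0$ and to $\kappa_+$ at $x>L$. For monotone profiles with limits $\kappa_\pm$ we also allow tails, with $|\kappa-\kappa_\pm|\le\theta^2$ outside $[0,L]$. This includes the $\tanh$ step of Ref.~\cite{MMC}.

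In terms of $\psi=(p,q)^T$, with $p=e^{it}(u-v)/\sqrt2$ and $q=-ie^{it}(u+v)/\sqrt2$, Eqs.~(\ref{pde}) become
\begin{equation}
i\psi_t=H\psi-\cN(\psi),\qquad H=J\partial_x+\kappa\sigma_3-1,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\label{main}
\end{equation}
where $\sigma_3=\mathrm{diag}(1,-1)$. The cubic term commutes with phase rotations, and $\cN(\psi)=\frac34|\psi|^2\psi$ for real $\psi$. The energy flux is $2\,\mathrm{Im}(pq^*)$. The operator $H$ is self-adjoint on the Sobolev space $H^1$. Hence data in $H^1$ generate a unique solution in $C(H^1)\cap C^1(L^2)$, which exists as long as its $H^1$ norm stays bounded \cite{Segal}. Below, $\|\cdot\|$ is the $L^2$ norm.

For constant $\kappa=\sqrt{1-c^2}$, the solutions of $H\psi=0$ with flux $\pm1$ are $e^{\pm icx}e_\pm$, where
\begin{equation}
e_\pm=(2\zeta)^{-1/2}(1,\mp i\zeta)^T,\qquad\zeta=\sqrt{(1-\kappa)/(1+\kappa)},\qquad|e_\pm|^2=1/c.\label{e}
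\end{equation}
Expanding Eq.~(\ref{sol}) in $\theta$, we write the soliton as
\begin{equation}
S=\frac{2c\theta}{\sqrt{g(c)}}\,\sech[\theta(x-\xi)]\,e^{icx+i\vartheta(t)}e_++O(\theta^{3/2})\ \text{in }H^1,\qquad\dot\vartheta=O(\theta^2).\label{small}
\end{equation}

From now on, $\theta$ refers to the incident soliton $S_0$, whose center is $\xi=c_0t$. It is launched far from the structure:
\[
\psi(-t_0)=S_0(-t_0),\qquad t_0=\theta^{-1}\ln^2\theta.
\]
A \textit{target} $S_f$ is a soliton of the grating $\kappa_+$ with velocity $c_f$ and the same energy $E$, its phase and center being arbitrary. Define
\begin{equation}
\eps=c_0\theta,\qquad F^2=4/g(c_0),\qquad s=g(c_0)/g(c_f)>1,
\end{equation}
so that $E=2\eps F^2$. By Eq.~(\ref{small}), the amplitude multiplying $e_+$ is $\eps F\sech\tau$ for $S_0$ and $\eps Fs^{-1/2}\sech(\tau/s)$ for $S_f$. Here $\tau=\eps(\xi-x)/c$, with the respective velocity $c$. The slowdown must therefore stretch the pulse in time by the factor $s$.

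We say that a profile \textit{converts} the soliton with error $\delta$ and clearance $D$ if
\begin{equation}
\|\psi(t)-S_f\|\le\delta\sqrt E\label{conv}
\end{equation}
for some target centered at $\xi\ge L+D/\theta$ and some time $0\le t\le L/c_f+t_0$. The time limit means that the pulse is inspected as it leaves the structure.

\begin{theorem}
For any $\delta,D>0$ there is a constant $C$ such that, for all small enough $\theta$, a monotone profile of length $L=C\theta^{-2}$ converts the soliton with error $\delta$ and clearance $D$.
\end{theorem}

For a given profile, let $Y(x,y)$ be the transfer matrix of the linear equation $H\psi=0$ from $y$ to $x$. Put $m=\sup_{x,y}|Y(x,y)|$ and
\begin{equation}
\Theta(s)=\frac1{2\sqrt s}\int_{-\infty}^{\infty}\sech\tau\,\sech\frac\tau s\,d\tau<\min\Big\{1,\frac{\pi}{2\sqrt s}\Big\}.
\end{equation}

\begin{theorem}
(a) Let $\theta\to0$ along any sequence of profiles, times $t\ge0$ and targets such that $m^2\theta^2(t+t_0)\to0$ and $\theta(\xi-L)\to\infty$. Then
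\begin{equation}
\limsup|\langle\psi(t),S_f\rangle|/E\le\Theta(s).\label{overlap}
\end{equation}
(b) Let $\delta^2<2[1-\Theta(s)]$. There are $D,C>0$ such that, for small $\theta$, every profile that converts the soliton with error $\delta$ and clearance $D$ has
\[
L\ge\frac{1}{2K}\Big[\ln\frac1\theta-2\ln\ln\frac1\theta\Big]-C.
\]
If the profile is monotone, then $L\ge\theta^{-2}/C$.
\end{theorem}

\begin{theorem}
For any $\delta,D>0$ there is an integer $N$ such that, for all small enough $\theta$, a piecewise constant profile with $\kappa_-\le\kappa\le K$ and
\begin{equation}
L=\frac{N}{\sqrt{K^2-1}}\ln\frac1\theta+O(1)\label{length}
\end{equation}
converts the soliton with error $\delta$ and clearance $D$, at a time $t=O(1/\theta)$.
\end{theorem}

No assumption on the stability of the gap soliton is made in these statements.

\section{The envelope approximation}

\subsection{Control of the error}

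Let $\psi_a$ be a smooth function of $t\in[t_1,t_2]$ with values in $H^1$. Its residual is $R=i\partial_t\psi_a-H\psi_a+\cN(\psi_a)$. Set
\begin{align*}
I(t)&=\|\psi_a\|_\infty^2+\|\partial_t\psi_a\|_\infty^2,\\
\eta(t)&=\|\psi(t_1)-\psi_a(t_1)\|_{H^1}+\|R(t_1)\|+\int_{t_1}^t(\|R\|+\|R_t\|)\,dt'.
\end{align*}

\begin{lemma}
Suppose that $I\le1$ and $\int_{t_1}^{t_2}I\,dt\le I_0$. There are $\eta_*,C_1>0$, depending only on $I_0$ and $K$, with the following property. If $\eta(t_2)^2+\int_{t_1}^{t_2}\eta^2dt\le\eta_*$, then $\psi$ exists on $[t_1,t_2]$ and $\|\psi(t)-\psi_a(t)\|_{H^1}\le C_1\eta(t)$.
\end{lemma}

\textit{Proof.} The difference $r=\psi-\psi_a$ satisfies
\begin{equation}
ir_t=Hr-[\cN(\psi_a+r)-\cN(\psi_a)]-R.\label{r}
\end{equation}
The bracket and its time derivative are bounded pointwise by $C(I+|r|^2)(|r|+|r_t|)$. Since $e^{-itH}$ is unitary, Duhamel's formula for $r$ and $r_t$ shows that $y=\|r\|+\|r_t\|$ obeys
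\[
y(t)\le y(t_1)+\int_{t_1}^t\big[C(I+\|r\|_\infty^2)y+\|R\|+\|R_t\|\big]dt'.
\]
As long as $\|r\|_\infty\le1$, Eq.~(\ref{r}) gives $\|r\|_{H^1}\le C(y+\|R\|)$. It also gives $y(t_1)\le C\eta(t_1)$, and clearly $\|R(t)\|\le\eta(t)$. Gronwall's inequality then yields $\|r\|_{H^1}\le C_1\eta$ as long as $\|r\|_\infty\le1$ and $\int\|r\|_\infty^2dt\le1$. Since $\|r\|_\infty\le\|r\|_{H^1}$, neither limit is reached if $C_1^2\eta_*<1$. $\square$

The proof does not differentiate $\kappa$, so it applies to discontinuous profiles.

\subsection{Wave packets}

Let $\kappa=\sqrt{1-c^2}$, with $c$ depending on $X=\eps^2x$, and take
\begin{equation}
\psi_a=e^{i\int_0^xc\,dx'}\Psi(X,\tau),\qquad\tau=\eps\Big(t-\int_0^x\frac{dx'}{c}\Big).\label{wkb}
\end{equation}
Up to the exponential factor, the residual is
\[
-H_c\Psi+i\eps P\Psi_\tau-\eps^2J\Psi_X+\cN(\Psi),\qquad H_c=icJ+\kappa\sigma_3-1,\quad P=1-iJ/c.
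\]
The Hermitian matrix $H_c$ has eigenvalues $0$ and $-2$, and its kernel is spanned by $e=e_+$.

Extend $e_\pm$ to frequencies $\omega$ near $1$ by putting $\zeta^2=(\omega-\kappa)/(\omega+\kappa)$ in Eq.~(\ref{e}). Differentiating $(i\sqrt{\omega^2-\kappa^2}\,J+\kappa\sigma_3-\omega)e=0$ once and twice at $\omega=1$, and using $e^\dagger iJe=1$, we find
\[
H_ce_\omega=Pe,\qquad e^\dagger Pe_\omega=-\frac{1-c^2}{2c^3}.
\]
Equation (\ref{e}) also gives $e^\dagger Je_X=0$ and $e^\dagger\cN(e)=(3-c^2)/(4c^2)$. With
\begin{equation}
\Psi=\eps FAe+i\eps^2FA_\tau e_\omega+\eps^3\Psi_3,\label{Psi}
\end{equation}
the terms of orders $\eps$ and $\eps^2$ in the residual cancel. Those of order $\eps^3$ cancel if
\[
H_c\Psi_3=-FA_{\tau\tau}Pe_\omega-FJ(Ae)_X+F^3|A|^2A\,\cN(e).
\]
This can be solved for $\Psi_3$ exactly when the right-hand side is orthogonal to $e$, that is, when
\begin{equation}
iA_Z+\tfrac12A_{\tau\tau}+G|A|^2A=0,\qquad G=\frac{g(c)}{g(c_0)},\qquad dZ=\frac{1-c^2}{c^3}dX.\label{nls}
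\end{equation}

In a uniform segment, the first two terms of Eq.~(\ref{Psi}) suffice for short times. For a Schwartz function $f$, and with $T=\eps t$, define the packets
\begin{equation}
\Pi_\pm[f]=e^{\pm icx}\big[\eps f(T\mp\eps x/c)\,e_\pm+i\eps^2f'(T\mp\eps x/c)\,\partial_\omega e_\pm\big].\label{packet}
\end{equation}
The same calculation shows that a sum of such packets has a residual $O(\eps^3)$ with a rapidly decaying envelope, hence $O(\eps^{5/2})$ in $L^2$.

\subsection{Stretching of the envelope}

\begin{lemma}
Let $A$ solve Eq.~(\ref{nls}) with $G=1/(1+\nu Z)$ and $A(0,\tau)=\sech\tau$, where $\nu>0$. Then $A$ is a smooth function of $Z\ge0$ with values in the Schwartz class. At $Z_*=(s-1)/\nu$,
\begin{equation}
\min_\vartheta\|A(Z_*,\tau)-e^{i\vartheta}s^{-1/2}\sech(\tau/s)\|\to0\quad\text{as }\nu\to0.\label{stretch}
\end{equation}
\end{lemma}

\textit{Proof.} Put $\Lambda=1+\nu Z$. The lens transformation \cite{lens},
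\[
A=\Lambda^{-1/2}e^{i\nu\tau^2/(2\Lambda)}B(z,y),\qquad z=Z/\Lambda,\quad y=\tau/\Lambda,
\]
leads to $iB_z+\frac12B_{yy}+|B|^2B=0$, with $B(0,y)=e^{-i\nu y^2/2}\sech y$. This equation preserves the Schwartz class \cite{HNT}. Its soliton is orbitally stable \cite{CL}: if $B(0)\to\sech$ in $H^1$, then
\[
\sup_z\inf_{\vartheta,y_0}\|B(z)-e^{i\vartheta}\sech(\cdot-y_0)\|_{H^1}\to0.
\]
The hypothesis holds as $\nu\to0$. Because $B$ is even in $y$, the shift $y_0$ tends to zero too. Finally, $\Lambda=s$ at $Z=Z_*$, and $\|(e^{i\nu sy^2/2}-1)\sech y\|\to0$. $\square$

In the proofs of Theorems 1 and 3, we first fix $\nu$ so that the norm in Eq.~(\ref{stretch}) is below $\delta/2$. An envelope error $f$ produces a relative error $\|f\|/\sqrt2$ in Eq.~(\ref{conv}).

\section{Passage through the apodization step}

\subsection{A broad step}

To prove Theorem 1, define $c$ by
\[
g(c)=\frac{g(c_0)}{1+\nu Z},\qquad0\le Z\le Z_*,
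\]
with $X(Z)$ given by Eq.~(\ref{nls}), and keep $c$ constant outside this interval. Then $\kappa$ rises continuously from $\kappa_-$ to $\kappa_+$ over the length $L=X(Z_*)/\eps^2$.

Inside the step, use Eqs.~(\ref{wkb}) and (\ref{Psi}) with $A$ from Lemma 2. Outside, omit $\Psi_3$ and freeze $Z$ at $0$ or $Z_*$. The omission creates jumps at $x=0$ and $x=L$, which are $O(\eps^3)$ and decay rapidly in $\tau$. We remove each of them by adding the jump multiplied by a fixed cutoff function of unit width.

Consider times from $-t_0$ to $t_f=\int_0^Ldx/c+t_0\le L/c_f+t_0$. The residual has three parts:
\begin{itemize}
\item Inside the step it is $O(\eps^{7/2})$ in $L^2$, during a time $O(\eps^{-2})$.
\item Outside it is $O(\eps^{5/2})$, and decays rapidly in $\tau$ while the pulse is away from the corresponding segment. Its time integral is $O(\eps^{5/2}t_0)$.
\item The two corrections of the jumps contribute $O(\eps^2)$ to the time integral.
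\end{itemize}
The same bounds hold for $R_t$. The initial mismatch is $O(\eps^{3/2}\ln^2\eps)$ in $H^1$. This follows from Eq.~(\ref{small}) and, at $x>0$, from $A(Z,\cdot)-\sech=O(Z)$ in every Schwartz seminorm.

Thus $\eta=O(\eps^{3/2}\ln^2\eps)$ and $I=O(\eps^2)$, so that $\int I\,dt=O(1)$ and $\int\eta^2dt\to0$. Lemma 1 gives $\|\psi-\psi_a\|=o(\sqrt E)$. At $t=t_f$, up to $o(\sqrt E)$, the function $\psi_a$ is the packet with envelope $FA(Z_*,\cdot)$ centered at $L+c_ft_0$. Lemma 2 and Eq.~(\ref{small}) now give Eq.~(\ref{conv}). $\square$

\subsection{Structures that are too short}

We turn to Theorem 2. For $f\in H^1$ and any $x_0$, the vector $z(x)=Y(x_0,x)f(x)$ satisfies $z'=Y(x_0,x)J^{-1}Hf$. Integrating $(|z|^2)'$ from $x_0$ to infinity, we obtain
\begin{equation}
\|f\|_\infty^2\le2m^2\|f\|\,\|Hf\|.\label{sob}
\end{equation}

\textit{The evolution is almost linear.} Let $y=\|\psi_t\|$. At the launch,
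\[
i\psi_t=i\partial_tS_0+(\kappa-\kappa_-)\sigma_3S_0.
\]
Both terms are $O(\theta^{3/2})$ in $L^2$, since the tail of $S_0$ at $x>0$ is smaller than any power of $\theta$. From Eq.~(\ref{main}),
\[
y(t)\le y(-t_0)+C\int_{-t_0}^t\|\psi\|_\infty^2\,y\,dt',\qquad\|H\psi\|\le y+C\sqrt E\,\|\psi\|_\infty^2.
\]
The hypothesis of part (a) implies $m^2E\to0$, because $\theta t_0\to\infty$. Hence Eq.~(\ref{sob}) gives $\|\psi\|_\infty^2\le4m^2\sqrt E\,y$.

Since $m^2\theta^2(t+t_0)\to0$, it follows that $y$ stays below $C\theta^{3/2}$, and $\|\psi\|_\infty^2\le Cm^2\theta^2$, up to the time $t$. In particular, the solution exists until then. Duhamel's formula yields
\begin{equation}
\|\psi(t)-e^{-i(t+t_0)H}S_0(-t_0)\|\le Cm^2\theta^2(t+t_0)\sqrt E=o(\sqrt E).\label{lin}
\end{equation}

\textit{The two solitons have different spectra.} Fix $\sigma\ge0$. Let $S_0(-t_0)$ move backward, and $S_f$ forward, for a time $\sigma/\eps$ in their uniform gratings. Both recede from the structure. Multiply each by a cutoff of width $1/\eps$ that confines it to its own side of the structure.

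Each cut-off soliton solves $i\psi_t=H\psi$ with a residual $o(\eps\sqrt E)$. Indeed, the nonlinearity and the tails of $\kappa$ contribute $O(\theta^2\sqrt E)$. The cutoff contributes $o(\eps\sqrt E)$, because the distance to the structure is much larger than $1/\theta$. Using Eq.~(\ref{small}), we get
\[
\frac{\langle S_0,e^{-i\sigma H/\eps}S_0\rangle}{E}\to\frac{\sigma}{\sinh\sigma},\qquad
\frac{\langle S_f,e^{-i\sigma H/\eps}S_f\rangle}{E}\to\frac{\sigma/s}{\sinh(\sigma/s)},
\]
where $S_0$ stands for $S_0(-t_0)$. Negative $\sigma$ follow by complex conjugation. By L\'evy's continuity theorem, the normalized spectral measures of $H/\eps$ in the two states converge weakly to the densities $\pi_1$ and $\pi_s$, where
\[
\pi_s(\Omega)=\frac{\pi s}{4}\sech^2\frac{\pi s\Omega}{2}.
\]

Let $U(\Omega)$ be continuous and bounded above and below by positive constants. The Cauchy--Schwarz inequality gives, for every $t'$,
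\[
|\langle e^{-it'H}S_0,S_f\rangle|^2\le\langle S_0,U(H/\eps)S_0\rangle\,\langle S_f,U(H/\eps)^{-1}S_f\rangle.
\]
The right-hand side, divided by $E^2$, tends to $\int U\pi_1\,d\Omega\int U^{-1}\pi_s\,d\Omega$. Take for $U$ the function $\sqrt{\pi_s/\pi_1}$ truncated to the interval $[1/n,n]$, and let $n\to\infty$. By dominated convergence, both integrals tend to $\int\sqrt{\pi_1\pi_s}\,d\Omega=\Theta(s)$. Together with Eq.~(\ref{lin}), this proves part (a).

\textit{Bounds on the length.} Equation (\ref{conv}) implies $|\langle\psi,S_f\rangle|/E\ge1-\delta^2/2>\Theta(s)$. Hence there are $D,c_1>0$ such that, for small $\theta$, a conversion requires
\begin{equation}
m^2\theta^2(L/c_f+2t_0)\ge c_1.\label{need}
\end{equation}
Otherwise we could select a sequence that contradicts part (a).

It remains to bound $m$. Real solutions of $H\psi=0$ obey $p'=-(1+\kappa)q$ and $q'=(1-\kappa)p$. Therefore
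\[
d\big[(1-\kappa)p^2+(1+\kappa)q^2\big]=(q^2-p^2)\,d\kappa,\qquad(p^2+q^2)'=-4\kappa pq.
\]
For a monotone profile, the first identity shows that the bracket changes by at most the factor $\exp[(\kappa_+-\kappa_-)/(1-\kappa_+)]$. So $m\le C$, whatever the shape and length of the step. For a general profile, we use the first identity outside $[0,L]$ and the second inside, which gives $m\le Ce^{KL}$. Substituting these bounds in Eq.~(\ref{need}) proves part (b). $\square$

Theorem 2 contradicts the validity condition proposed in Ref.~\cite{MMC}, which is $\sin\theta\gg\sqrt{1-c^2}\,|\kappa'|/\kappa$. A $\tanh$ step of width $\theta^{-3/2}$ satisfies that condition. The adiabatic equation then predicts that a soliton with velocity $c_f+O(\theta^2)$ emerges within a time $O(\theta^{-3/2}|\ln\theta|)$. Such a soliton differs from a target by a relative error $O(\theta)$, so Eq.~(\ref{overlap}) rules it out.

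For example, the slowdown from $c_0=0.5$ to $c_f=0.2$ discussed in Ref.~\cite{MMC} has $s\approx3$, and $\Theta(3)=4\pi/9-1/\sqrt3\approx0.82$. The squared overlap with the predicted soliton is then at most about $0.67$. As $c_f\to0$, this bound tends to zero.

\section{Slowdown of the gap soliton in a short superstructure}

We now prove Theorem 3. The superstructure is a chain of cavities, in which Eq.~(\ref{nls}) is realized with the cavity number in place of the distance.

\subsection{A single cavity}

Put $\mu=\sqrt{K^2-1}$ and $\beta=\mu/(K+1)$. Where $\kappa=K$, the solutions of $H\psi=0$ are $e^{\mp\mu x}(1,\pm\beta)^T$. In this background, place a well with $\kappa=w\in[\kappa_+,1)$ on the interval $|x|<d/2$, where
\[
d=\frac2{c_w}\arctan\frac{\beta}{\zeta_w},\qquad c_w=\sqrt{1-w^2},\qquad\zeta_w=\sqrt{\frac{1-w}{1+w}}.
\]
It has a real zero mode $\phi$, which we normalize by $\|\phi\|=1$. Inside the well, $\phi\propto(\cos c_wx,\ \zeta_w\sin c_wx)^T$. At $\pm x>d/2$,
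\[
\phi=b\,e^{-\mu(|x|-d/2)}(1,\pm\beta)^T,\qquad b>0.
\]
The zero eigenvalue is simple, and isolated because $K>1$. Since $c_wd<\pi$ and $\zeta_w<1$, we have
\begin{equation}
\int_{|x|<d/2}\phi\cdot\sigma_3\phi\,dx>0.\label{tune}
\end{equation}

The nonlinear coefficient $\chi(w)=\frac34\int|\phi|^4dx$ is positive and continuous. As $w\to1$, we have $d\to\infty$ and $|\phi|^2=O(1/d)$, so $\chi\to0$. Put $\chi_*=\chi(\kappa_+)$. Then every value in $[\chi_*/s,\chi_*]$ is attained with $w$ in a fixed compact subinterval of $[\kappa_+,1)$.

\subsection{The profile}

Define $k\in(0,\pi/2)$ by $\tan k=1/(\chi_*F^2)$. For a large parameter $V$, set
\begin{equation}
M=\frac{V}{2\sin k},\qquad h=\frac{\cot k}{V^2},\qquad N=\frac{Z_*}{h},
\end{equation}
and choose $V$ so that $N$ is an integer. In this section, $C$ and the estimates in powers of $V$ are uniform in $V$ and $\eps$. The estimates in powers of $\eps$ refer to $\eps\to0$ at fixed $V$.

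Take wells $n=1,\dots,N$, whose values $w_n$ are chosen so that
\[
\chi(w_n)=\chi_n\equiv\frac{\chi_*}{1+\nu nh}.
\]
Let $\phi_n$ and $b_n$ be the mode and the edge value of the isolated $n$th well. Let $H_n$ be the corresponding operator, and $1_n$ the indicator function of that well.

The chain is matched to the two uniform gratings by means of the constants
\begin{equation}
\alpha_\pm=2\arctan\frac{\zeta_\pm}{\beta},\qquad\lambda_\pm^2=\frac{\sin\alpha_\pm}{\sin k},\qquad\gamma_\pm=\sin k\cot\alpha_\pm-\cos k,
\end{equation}
where $\zeta_\pm$ are the values of $\zeta$ at $\kappa_\pm$. They satisfy
\begin{equation}
e^{\pm ik}+\gamma_\pm=\lambda_\pm^{-2}e^{\pm i\alpha_\pm}.\label{match}
\end{equation}
Put $b_0=\lambda_-\sqrt{\eps M/2\beta}$ and $b_{N+1}=\lambda_+\sqrt{\eps M/2\beta}$.

Starting at $x=0$, we alternate barriers with $\kappa=K$ and the wells, beginning and ending with a barrier. The barrier lengths $\ell_0,\dots,\ell_N$ are fixed by
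\begin{equation}
2\beta\,b_nb_{n+1}e^{-\mu\ell_n}=\eps M.\label{ell}
\end{equation}
Each inner barrier has length $\mu^{-1}\ln(1/\eps)+O(1)$, and each of the two outer ones has half of that length, up to $O(1)$. This gives Eq.~(\ref{length}).

Finally, we detune the wells by replacing $w_n$ with $w_n+\eps w_n'$. Using Eq.~(\ref{tune}), we choose $w_n'$ so that
\begin{equation}
w_n'\int1_n\,\phi_n\cdot\sigma_3\phi_n\,dx=M\big(2\cos k+\gamma_-\delta_{n1}+\gamma_+\delta_{nN}\big).\label{detune}
\end{equation}
For small $\eps$, the resulting profile lies between $\kappa_-$ and $K$.

\subsection{The approximate solution}

With $A$ from Lemma 2 and $T=\eps t$, define the amplitudes
\begin{equation}
a_n(T)=V^{-1/2}e^{ikn}FA(nh,\,T-n/V),\qquad n=0,\dots,N+1.\label{an}
\end{equation}
They nearly solve a discrete NLS equation, whose residual is
\begin{equation}
\rho_n=i\dot a_n+M(a_{n+1}+a_{n-1}-2a_n\cos k)+\chi_n|a_n|^2a_n,\qquad1\le n\le N.\label{rho}
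\end{equation}
Indeed, by Taylor's formula,
\[
\rho_n=V^{-1/2}e^{ikn}F\Big\{\frac{\cot k}{V}\Big[iA_Z+\tfrac12A_{\tau\tau}+\frac{|A|^2A}{1+\nu Z}\Big]+O\Big(\frac{V^{-2}}{1+|T-n/V|}\Big)\Big\},
\]
and the square bracket vanishes. Therefore
\begin{equation}
\Big(\sum_n|\rho_n|^2\Big)^{1/2}\le CV^{-2}.\label{rhob}
\end{equation}

\textit{Inside the structure.} Introduce two auxiliary modes,
\[
\phi_0=b_0e^{-\mu x}(1,\beta)^T,\qquad\phi_{N+1}=b_{N+1}e^{\mu(x-L)}(1,-\beta)^T.
\]
Put $\tilde a_0=a_0+\gamma_-a_1$ and $\tilde a_{N+1}=a_{N+1}+\gamma_+a_N$, and $\tilde a_n=a_n$ for the other $n$. On $[0,L]$ we take
\begin{equation}
\psi_a=\eps^{1/2}\sum_{n=0}^{N+1}\tilde a_n\phi_n+\eps^{3/2}\sum_{n=1}^N\Xi_n.\label{ansatz}
\end{equation}
To define the corrections $\Xi_n$, collect the terms of order $\eps^{3/2}$ that the first sum produces in the residual near the $n$th well:
\[
Q_n=i\dot a_n\phi_n-w_n'a_n1_n\sigma_3\phi_n+|a_n|^2a_n\cN(\phi_n)
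+\frac{K-w_n}{\eps}\,1_n\sigma_3(\tilde a_{n-1}\phi_{n-1}+\tilde a_{n+1}\phi_{n+1}).
\]
By Eq.~(\ref{ell}), $Q_n$ is independent of $\eps$ in a coordinate centered at that well.

The coupling integrals can be found exactly. Let $H_K$ be the operator with $\kappa\equiv K$. Then $H_K\phi_n=(K-w_n)1_n\sigma_3\phi_n$, while $H_K\phi_{n+1}=0$ up to the right edge of the $n$th well. Integration by parts leaves only the Wronskian at that edge:
\[
(K-w_n)\int1_n\,\phi_n\cdot\sigma_3\phi_{n+1}\,dx=2\beta\,b_nb_{n+1}e^{-\mu\ell_n}=\eps M.
\]
The left neighbor gives the same value. Together with Eq.~(\ref{detune}), this yields $\langle\phi_n,Q_n\rangle=\rho_n$, also for $n=1$ and $n=N$.

We may therefore define $\Xi_n\in H^1$, orthogonal to $\phi_n$, by
\[
H_n\Xi_n=Q_n-\rho_n\phi_n.
\]
It is a combination of finitely many $\eps$-independent $H^1$ functions centered at the $n$th well, with coefficients that are smooth in $T$. The residual on $[0,L]$ is then
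\begin{equation}
R=\eps^{3/2}\sum_{n=1}^N\rho_n\phi_n+o(\eps^{3/2})\quad\text{in }L^2.\label{Rin}
\end{equation}
To verify this, we list the omitted terms:
\begin{itemize}
\item The time derivatives of the auxiliary-mode terms are $O(\eps^2)$, and those of the terms $\eps^{3/2}\Xi_n$ are $O(\eps^{5/2})$.
\item Couplings between nonadjacent wells, and the effect of $\eps w_n'$ on the neighboring modes, are $O(\eps^{5/2})$.
\item The terms $\eps^{3/2}(H-H_n)\Xi_n$ and the cross terms of the nonlinearity are $o(\eps^{3/2})$. This is because the distances between the wells tend to infinity, and the auxiliary modes are $O(\eps^{1/2})$.
\end{itemize}

\textit{Outside the structure.} Equations (\ref{ell}) and (\ref{ansatz}) give
\[
\psi_a(0)=\eps\sqrt{M/2\beta}\,\big[\lambda_-\tilde a_0(1,\beta)^T+\lambda_-^{-1}a_1(1,-\beta)^T\big]+o(\eps^{3/2}).
\]
Write the leading term as $\eps[f_+(T)e_++f_-(T)e_-]$, which defines $f_\pm$. At $x<0$ we take $\psi_a=\Pi_+[f_+]+\Pi_-[f_-]$.

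By Eqs.~(\ref{match}) and (\ref{an}), $\lambda_-\tilde a_0=\lambda_-^{-1}e^{-i\alpha_-}a_1+O(V^{-3/2})$. Moreover,
\[
e^{-i\alpha_-}(1,\beta)^T+(1,-\beta)^T=2e^{-i\alpha_-/2}\cos(\alpha_-/2)\,(1,-i\zeta_-)^T.
\]
So the leading wave is purely right-moving, and its flux is $\eps^2V|a_1|^2$. After multiplying the whole ansatz by a constant phase factor, we have
\begin{equation}
f_+=F\sech T+O(1/V),\qquad f_-=O(1/V)\label{left}
\end{equation}
in every Schwartz seminorm.

At the other end,
\[
\psi_a(L)=\eps\sqrt{M/2\beta}\,\big[\lambda_+^{-1}a_N(1,\beta)^T+\lambda_+\tilde a_{N+1}(1,-\beta)^T\big]+o(\eps^{3/2}),
\]
with $\lambda_+\tilde a_{N+1}=\lambda_+^{-1}e^{i\alpha_+}a_N+O(V^{-3/2})$. We continue $\psi_a$ to $x>L$ by packets in the variable $x-L$. The same calculation gives their envelopes,
\begin{equation}
f_+^R=e^{i\vartheta}FA(Z_*,T-N/V)+O(1/V),\qquad f_-^R=O(1/V),\label{right}
\end{equation}
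where $\vartheta$ is constant and the seminorms are centered at $T=N/V$.

The remaining jumps at $x=0$ and $x=L$ are $o(\eps^{3/2})$. We remove them with cutoffs of unit width, which adds $o(\eps^{3/2})$ to the residual. The packets add $O(\eps^{5/2})$. By Eqs.~(\ref{rhob}) and (\ref{Rin}), for small $\eps$ we have, on the whole line,
\begin{equation}
\|R\|+\|R_t\|\le C\eps^{3/2}V^{-2},\qquad I\le C\eps/V.\label{final}
\end{equation}
Here we used that each time derivative brings a factor $\eps$, and that the modes $\phi_1,\dots,\phi_N$ are uniformly bounded and far apart. These bounds hold in the window $-V\le T\le V+N/V$, whose length is at most $CV$.

\subsection{Passage of the soliton}

First consider the approach, $-t_0\le t\le-V/\eps$. Here we use the approximate solution $\Upsilon(\eps x)S_0$, where $\Upsilon$ is a smooth cutoff equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Its residual is
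\[
-\eps\Upsilon'JS_0+(\Upsilon^3-\Upsilon)\cN(S_0).
\]
The residual and its time derivative have norms at most $C\eps^{3/2}e^{-\eps|t|/2}$. Hence $\eta\le C\eps^{1/2}e^{-\eps|t|/2}$ and $\int\eta^2dt\le Ce^{-V}$, while $\int I\,dt\to0$. For large $V$, Lemma 1 gives
\[
\|\psi-S_0\|_{H^1}\le C\eps^{1/2}e^{-V/2}\quad\text{at }T=-V.
\]

At this moment the amplitudes $a_n$ and the envelope $f_+^R$ contribute only their rapidly decaying tails and the $O(1/V)$ remainder. So Eqs.~(\ref{small}), (\ref{left}) and (\ref{right}) show that the ansatz of the previous subsection satisfies $\|\psi_a-S_0\|_{H^1}\le C\eps^{1/2}/V$.

Now apply Lemma 1 in the window $-V\le T\le V+N/V$, which lasts a time at most $CV/\eps$. By Eq.~(\ref{final}),
\[
\int I\,dt\le C,\qquad\eta\le C\eps^{1/2}/V,\qquad\int\eta^2dt\le C/V.
\]
The first bound is independent of $V$, and the last is small for large $V$. Thus the lemma applies, and $\|\psi-\psi_a\|_{H^1}\le C\eps^{1/2}/V$ throughout the window.

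At $T=V+N/V$, up to $C\eps^{1/2}/V$ in $L^2$, the ansatz is the outgoing packet with envelope $e^{i\vartheta}FA(Z_*,\cdot)$, centered at $L+c_fV/\eps$. By Lemma 2 and Eq.~(\ref{small}), there is a target with this center such that
\[
\|\psi-S_f\|/\sqrt E\le\delta/2+C/V+o(1).
\]
We choose $V$ so that $C/V<\delta/4$ and $c_fV/c_0\ge D$, which fixes $N$, and then take $\theta$ small. The final time is $O(1/\theta)$, which is less than $t_0$. Theorem 3 is proved. $\square$

\subsection{Launch from a bare fiber}

The proof used only two properties of the incident pulse. It is an exact, exponentially localized solution of the equations at $x<0$, and it is close to the packet with envelope $F\sech$. Both hold in a bare fiber, where $\kappa_-=0$ and $c_0=\zeta_-=1$, for the pulse
\[
v=0,\qquad u=\eps F\sech[\eps(t-x)]\exp\big[-i(t-x)+i|u|^2(t+t_0)/2\big].
\]
Here $F>0$ is arbitrary and $\theta$ is replaced by $\eps$. The nonlinear phase is $O(\eps^2t_0)=o(1)$. Consequently, Theorem 3 also holds for this pulse, for every $c_f$ such that $s=4/[F^2g(c_f)]>1$.

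In other words, a grating section of length $O(\ln(1/\eps))$ turns a pulse of duration $1/\eps$ into an arbitrarily slow gap soliton, with an efficiency as close to $100\%$ as desired. This is the launch problem of Refs.~\cite{Rosenthal,Adriazola}. Our statement is asymptotic in $\eps$, and does not provide a design for the particular parameters used there.

\section{Conclusion}

We have found the order of the minimum length of an apodized grating that converts a weak gap soliton into a slower one. For monotone steps it is $\theta^{-2}$. On this scale we have proved the slowdown predicted in Ref.~\cite{MMC} for a suitable step. On much shorter scales, including steps much broader than the soliton, the prediction fails, and the overlap with the slow soliton is bounded by $\Theta(s)$.

A static chain of cavities reduces the length to $O(\ln(1/\theta))$, and the conversion time to the order of the pulse duration. It needs no chirp, gain or time modulation. No profile of bounded reflectivity can do better in order of magnitude.

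The results have three limitations. They concern small $\theta$, and do not cover the solitons with $\theta\sim\pi/2$ simulated in Ref.~\cite{MMC}. The number of cavities grows as the error or the final velocity decreases, and we have not estimated how small $\theta$ must be, or the effect of losses and fabrication errors. Lastly, the theorems describe the pulse as it leaves the structure, and make no claim about its evolution at much later times.

\begin{thebibliography}{99}
\bibitem{Sterke} C. M. de Sterke and J. E. Sipe, Prog. Opt. \textbf{33}, 203 (1994).
\bibitem{Aceves} A. B. Aceves and S. Wabnitz, Phys. Lett. A \textbf{141}, 37 (1989); D. N. Christodoulides and R. I. Joseph, Phys. Rev. Lett. \textbf{62}, 1746 (1989).
\bibitem{Eggleton} B. J. Eggleton, C. M. de Sterke, and R. E. Slusher, J. Opt. Soc. Am. B \textbf{16}, 587 (1999).
\bibitem{Mok} J. T. Mok, C. M. de Sterke, I. C. M. Littler, and B. J. Eggleton, Nature Phys. \textbf{2}, 775 (2006).
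\bibitem{collision} W. C. K. Mak, B. A. Malomed, and P. L. Chu, Phys. Rev. E \textbf{68}, 026609 (2003).
\bibitem{MMC} W. C. K. Mak, B. A. Malomed, and P. L. Chu, J. Mod. Opt. \textbf{51}, 2141 (2004); arXiv:nlin/0405036.
\bibitem{Broderick} N. G. R. Broderick and C. M. de Sterke, Phys. Rev. E \textbf{51}, 4978 (1995).
\bibitem{Lenz} G. Lenz and B. J. Eggleton, J. Opt. Soc. Am. B \textbf{15}, 2979 (1998); E. N. Tsoy and C. M. de Sterke, \textit{ibid.} \textbf{18}, 1 (2001); K. Senthilnathan and K. Porsezian, Opt. Commun. \textbf{227}, 275 (2003).
\bibitem{Fu} S. Fu, Y. Liu, Y. Li, L. Song, J. Li, B. A. Malomed, and J. Zhou, arXiv:1310.8449.
\bibitem{Rosenthal} A. Rosenthal and M. Horowitz, Phys. Rev. E \textbf{74}, 066611 (2006).
\bibitem{Adriazola} J. Adriazola and R. H. Goodman, arXiv:2206.02933.
\bibitem{tight} C. M. de Sterke, Phys. Rev. E \textbf{57}, 3502 (1998); A. Yariv, Y. Xu, R. K. Lee, and A. Scherer, Opt. Lett. \textbf{24}, 711 (1999).
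\bibitem{chain} D. N. Christodoulides and N. K. Efremidis, Opt. Lett. \textbf{27}, 568 (2002); M. Solja\v{c}i\'c \textit{et al.}, J. Opt. Soc. Am. B \textbf{19}, 2052 (2002).
\bibitem{Sumetsky} M. Sumetsky and B. J. Eggleton, Opt. Express \textbf{11}, 381 (2003).
\bibitem{lens} V. I. Talanov, JETP Lett. \textbf{11}, 199 (1970); J. D. Moores, Opt. Lett. \textbf{21}, 555 (1996).
\bibitem{Li} Q. Li, \textit{Pedestal-free pulse compression in nonlinear fibers and nonlinear fiber Bragg gratings}, Ph.D. thesis, The Hong Kong Polytechnic University (2009).
\bibitem{KSM} P. Kirrmann, G. Schneider, and A. Mielke, Proc. R. Soc. Edinburgh A \textbf{122}, 85 (1992).
\bibitem{HMZ} J. Holmer, J. Marzuola, and M. Zworski, Commun. Math. Phys. \textbf{274}, 187 (2007).
\bibitem{Segal} I. Segal, Ann. Math. \textbf{78}, 339 (1963).
\bibitem{HNT} N. Hayashi, K. Nakamitsu, and M. Tsutsumi, Math. Z. \textbf{192}, 637 (1986).
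\bibitem{CL} T. Cazenave and P.-L. Lions, Commun. Math. Phys. \textbf{85}, 549 (1982); M. I. Weinstein, Commun. Pure Appl. Math. \textbf{39}, 51 (1986).
\end{thebibliography}

\end{document}
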